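\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsthm,amsmath,amssymb,times}
\usepackage[boxed,section]{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\C}{\mathbb{C}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\absnorm}[1]{\lVert #1\rVert_{\mathrm{abs}}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Sparse Transforms for All Orthogonal Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how fast one can find a nearly best $k$-term expansion of an $N$-dimensional signal in orthogonal polynomials, given random access to the signal and a precomputed table for the basis. We prove:
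\begin{itemize}
\item For \emph{every} orthogonal polynomial transform, few samples imply little time. If $m$ samples suffice for an $\ell_2/\ell_2$ guarantee with unlimited computation, then $\widetilde O(k^4m)$ time suffices for the same guarantee, up to a factor $1+\eps$.
\item Sparse Jacobi and spherical harmonic expansions can be found in $(k\log N)^{O(1)}$ time, with no assumption on the support or the noise.
\item The large coefficients of a bounded function in any product of such bases can be listed in time polynomial in the dimension and polylogarithmic in the degree.
\end{itemize}
The general bounds are also polylogarithmic in the ratio between the spread of the nodes and their smallest gap. The closest earlier algorithm handles Jacobi polynomials only, and needs a well separated support.

Our algorithms use no group structure. They rest on the fact that the spectral projections of any such transform still have polylogarithmic norm when every entry is replaced by its absolute value.
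\end{abstract}

\section{Introduction}

A signal with few significant frequencies can be Fourier transformed without being read in full. Building on \cite{GL,KM,Man,AGS,GMS}, Hassanieh, Indyk, Katabi and Price~\cite{HIKP} did this in $O(k\log N\log(N/k))$ time, where $N$ is the length and $k$ the number of terms sought. One of their closing questions asks for extensions to related transforms. The Fourier theory has since reached arbitrary dimension~\cite{BKM,CL} and arbitrary real frequencies~\cite{CCSW}.

On an interval, on the line with a Gaussian weight, or on the sphere, the natural bases are orthogonal polynomials. They underlie spectral methods, quadrature, polynomial chaos expansions and the analysis of spherical data. The problem makes sense for any orthonormal system $\Phi=\{\phi_i\}$ in $\C^N$. Let $\Err(x,k)$ be the distance from $x$ to the nearest combination of $k$ members of $\Phi$. From samples of $x$ we want a vector $y$ such that, with probability at least $2/3$,
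\begin{equation}\label{e:goal}
\norm{x-y}\le C\Err(x,k)+\delta\norm{x}.
\end{equation}
This is the $\ell_2/\ell_2$ guarantee. The precision $\delta$ should enter the running time only through $\log(1/\delta)$.

Few samples are known to suffice for Legendre polynomials~\cite{RW} and spherical harmonics~\cite{BDWZ}, but these results decode by $\ell_1$ minimization, in time polynomial in $N$. Sparse Legendre and Gegenbauer expansions have been reduced to trigonometric ones through special properties of those families~\cite{HIK,PT}. Product bases in many variables are treated in~\cite{CIK}, in time polynomial in the one-dimensional degree. The work closest to ours is by Gilbert, Gu, R\'e, Rudra and Wootters~\cite{GGRRW}. They reduce $k$-sparse to $1$-sparse recovery for transforms with flat entries, solve the $1$-sparse problem for Jacobi polynomials, and obtain $(k\log N)^{O(1)}$ time when the support is well separated.

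This leaves two gaps.
\begin{enumerate}
\item The fast algorithms depend on the polynomials being close to sinusoids. We know of none for a general family, or for spherical harmonics.
\item Even for Jacobi polynomials, the algorithm of~\cite{GGRRW} does not achieve Equation~\eqref{e:goal} on all inputs.
\end{enumerate}

\paragraph{Results.}
We close both gaps. Some orthogonal polynomial transforms have no sublinear algorithm, because their basis vectors are concentrated on a few coordinates that sampling will miss. Our main result says that a shortage of samples is essentially the only obstruction. Let $\kappa$ be the spread of the nodes of the transform divided by their smallest gap; it is polynomial in $N$ for the classical families. In this introduction $\widetilde O$ hides factors polynomial in $C$, $1/\eps$ and $\log(\kappa/\delta)$.
\begin{itemize}
\item Take any orthogonal polynomial transform, in either direction. If some algorithm achieves Equation~\eqref{e:goal} from $m$ samples, however slowly, then one achieves it with factor $(1+\eps)C$ in $\widetilde O(k^4m)$ time (Theorem~\ref{t:main}). The same holds for the eigenbasis of a Hermitian matrix of bounded bandwidth with distinct eigenvalues.
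\item The factor $1+\eps$ is achievable in $\widetilde O(k^5)$ time for Jacobi polynomials with $\alpha,\beta\ge-1/2$, and in $\widetilde O(k^6)$ time for spherical harmonics (Theorems~\ref{t:jacobi} and~\ref{t:sphere}).
\item The Goldreich--Levin theorem holds for every product of $d$ orthogonal polynomial bases. All coefficients of squared magnitude at least $\tau$ of a function bounded by $1$ can be listed in time $d^2\tau^{-3}$ times logarithmic factors (Theorem~\ref{t:product}).
\end{itemize}

These results fall short of the Fourier case in two ways. The running times are polynomial in $k$ rather than nearly linear. The algorithms also read from a table of size polynomial in $N$, prepared once for the basis; in the third result it is polynomial in the size of one factor. We improve no bound for the DFT itself, and we do not settle whether it has the $O(k\log N)$-time algorithm asked for in~\cite{HIKP}.

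\paragraph{Techniques -- overview.}
Hashing frequencies into bins, as in~\cite{HIKP}, requires a way to permute the spectrum by resampling the signal. Orthogonal polynomials offer none, which is why the filters of~\cite{GGRRW} need a separated support. We return to the older method of~\cite{GL,KM}. It splits the spectrum in halves repeatedly, estimates the energy $x^*Px$ in each part, where $P$ is the projection onto that part, and discards the light parts.

The energy is a sum over pairs of coordinates, so it can be estimated by sampling pairs. The variance is governed by the norm of the matrix $(|P_{ts}|)$. This estimator comes from the classical simulation of quantum circuits~\cite{VdN,Sta}, where it has been combined with the method of~\cite{KM} for Fourier transforms and for products of small unitaries~\cite{SV}. For a typical projection of rank $N/2$ that norm is about $\sqrt N$, and nothing is gained.

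\paragraph{New techniques -- bounding the projections.}
We show that the norm is polylogarithmic for every orthogonal polynomial transform. Taking absolute values multiplies the norm of a matrix of rank $b$ by at most $\sqrt b$. The three-term recurrence lets us assemble each projection from logarithmically many layers of disjoint blocks, each controlled by a matrix of rank two. Low-rank structure of this kind is familiar from fast dense algorithms (see~\cite{BT}). Here it bounds a variance, and no asymptotic information about the polynomials is needed.

\paragraph{New techniques -- from samples to time.}
The search above works for bounded signals, while Equation~\eqref{e:goal} concerns arbitrary ones. We therefore delete the largest entries of the current residual before searching. This is safe if a sparse vector cannot hide on the deleted set, and we extract exactly that property from the hypothetical slow algorithm, by recording where it samples the zero signal. Repeating the search on successive residuals gives a recurrence whose fixed point is the slow algorithm's own approximation factor.

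\paragraph{Organization of the paper.}
Section~\ref{s:prelim} fixes definitions. Sections~\ref{s:bounded} and~\ref{s:general} give the algorithms for bounded and for general signals. Section~\ref{s:lower} shows that the hypothesis of the latter is necessary. Section~\ref{s:trees} bounds the projections, Section~\ref{s:cons} derives the results stated above, and Section~\ref{s:open} lists open questions.

\section{Preliminaries}\label{s:prelim}

\paragraph{Notation.}
Write $\norm{\cdot}$ for the Euclidean and operator norms, and $\norm{\cdot}_F$ for the Frobenius norm. For a matrix $P$, let $|P|$ be the matrix of absolute values of its entries, and let $\absnorm{P}=\norm{\,|P|\,}$. We have $\absnorm{P}\le\norm{P}_F$, and $\absnorm{\cdot}$ is a norm that is monotone in each $|P_{ts}|$.

For $A\subset[N]=\{1,\dots,N\}$, the vector $x_A$ equals $x$ on $A$ and $0$ elsewhere. For a probability distribution $p$ on $[N]$, put $p(A)=\sum_{t\in A}p_t$.

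An orthonormal system $\Phi=\{\phi_i\}$ need not span $\C^N$. We write $\wh x_i=\phi_i^*x$, and $\Pi_S$ for the orthogonal projection onto the span of $\{\phi_i:i\in S\}$. Thus $\Err(x,k)=\min_{|S|\le k}\norm{x-\Pi_Sx}$. A vector is \emph{$k$-sparse} if it is a combination of at most $k$ members of $\Phi$.

\paragraph{Definitions.}
The \emph{gap ratio} of real numbers $\lambda_1<\dots<\lambda_N$ is
\[
\kappa=\frac{\lambda_N-\lambda_1}{\min_t(\lambda_{t+1}-\lambda_t)}\ge N-1.
\]

\begin{definition}
Fix nodes $\lambda_1<\dots<\lambda_N$ and positive weights $w_t$ with sum $1$. Let $q_0,\dots,q_{N-1}$, with $\deg q_j=j$, be the orthonormal polynomials of this measure. The \emph{orthogonal polynomial transform} is the orthogonal matrix $F_{tj}=\sqrt{w_t}\,q_j(\lambda_t)$.
\end{definition}

The classical transforms arise from Gauss quadrature nodes and weights. With $\Lambda=\diag(\lambda_t)$, the matrix $J=F^T\Lambda F$ is tridiagonal; this is the three-term recurrence. A transform gives two orthonormal systems. For its \emph{columns}, we sample a function at the nodes and seek a few polynomials. For its \emph{rows}, which are the eigenvectors of $J$, the roles of nodes and degrees are exchanged.

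\begin{definition}
A \emph{row sampler of variance $V$} for a matrix $P$ is a family of distributions $\pi(t,\cdot)$, with $\pi(t,s)>0$ whenever $P_{ts}\ne0$, such that
\[
\sum_{t:\,P_{ts}\ne0}\frac{|P_{ts}|^2}{\pi(t,s)}\le V\qquad\text{for every }s.
\]
On input $t$, the sampler draws $s$ from $\pi(t,\cdot)$ and returns $s$ together with $g=P_{ts}/\pi(t,s)$.
\end{definition}

Writing $\E_t$ for the expectation on input $t$, the definition gives, for every vector $z$,
\begin{equation}\label{e:sampler}
\E_t[gz_s]=(Pz)_t,\qquad \sum_t\E_t|gz_s|^2\le V\norm{z}^2.
\end{equation}

\begin{claim}\label{c:samplers}
\begin{enumerate}
\item The identity, and $uu^*$ for a unit vector $u$, have row samplers of variance $1$.
\item Samplers of variances $V$ and $V'$ for $P$ and $P'$ give one of variance $VV'$ for $P\otimes P'$.
\item A Hermitian $P$ with $\absnorm{P}\le B$ has a row sampler of variance $4B^2$.
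\end{enumerate}
\end{claim}
\begin{proof}
For (1), take $s=t$ and $\pi(t,s)=|u_s|^2$, respectively. For (2), sample the two coordinates independently.

For (3), let $v=(I-|P|/2B)^{-1}\mathbf 1$. The Neumann series shows that $v$ is positive and that $|P|v\le2Bv$ entrywise. On each nonzero row put $\pi(t,s)=|P_{ts}|v_s/(|P|v)_t$. Since $|P|$ is symmetric, the sum in the definition equals $(|P|^2v)_s/v_s\le4B^2$.
\end{proof}

\begin{definition}
A \emph{search tree} for $\Phi$, of depth $D$ and variance $V$, is a rooted tree with at most two children per node and all leaves at depth $D$. Each node $v$ has an orthogonal projection $P_v$ and a row sampler of variance $V$ for it. The ranges of the children of $v$ are mutually orthogonal and lie in the range of $P_v$. The projections at the leaves are the matrices $\phi_i\phi_i^*$.
\end{definition}

In particular, projections at the same depth are mutually orthogonal. Shallow leaves can be extended by nodes with one child.

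\paragraph{Assumptions.}
Throughout, $N\ge3$, $C\ge1$, $0<\eps\le1$ and $0<\delta\le1/2$. Arithmetic is exact and has unit cost, as does drawing a uniform random real. An \emph{access} is one of the following operations: moving to a child in the tree, running a row sampler, evaluating $\phi_i(t)$ or $p_t$, or drawing $t$ from $|\phi_i(\cdot)|^2$ or from $p$. Here $p$ is a distribution given to the algorithm. For a tree with $O(N)$ nodes, a table of $O(N^3)$ words supports every access in constant time, by the alias method. The table does not depend on the signal.

\section{Algorithm for bounded signals}\label{s:bounded}

In this section $\Phi$ has a search tree of depth $D$ and variance $V$. The signal $z$ satisfies, for some $\rho>0$ and $M\ge1$,
\begin{equation}\label{e:bounded}
\norm{z}\le\rho,\qquad |z_t|^2\le M\rho^2p_t\quad\text{for all }t.
\end{equation}
The procedure \textsc{Locate} in Algorithm~\ref{a:locate} knows $M$ but not $\rho$. It descends the tree, keeping the nodes $v$ of largest estimated energy $W_v=z^*P_vz$.

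\begin{algorithm}[ht]
\caption{Finding the large coefficients of a bounded signal}\label{a:locate}
\begin{algorithmic}
\Procedure{Probe}{$z$, $v$}
\State Draw $t$ from $p$, and run the row sampler of $P_v$ on $t$ to get $(s,g)$.
\State \Return $\mathrm{Re}(\overline{z_t}\,g\,z_s)/p_t$
\EndProcedure
\Procedure{Locate}{$z$, $\tau$, $M$, $\zeta$}
\State $K\gets\lceil3/\tau\rceil$, \ $n\gets\lceil36MV/\tau^2\rceil$, \ $R\gets\Theta(\log(DK/\zeta))$, \ $\mathcal N\gets\{\text{root}\}$
\For{$D$ steps}
\For{each child $v$ of a node in $\mathcal N$}
\State $\widetilde W_v\gets$ median of $R$ averages, each of $n$ calls to \textsc{Probe}$(z,v)$
\EndFor
\State $\mathcal N\gets$ the $K$ children with largest $\widetilde W_v$, or all of them if there are fewer
\EndFor
\State \Return the indices of the leaves in $\mathcal N$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{l:probe}
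Under Equation~\eqref{e:bounded}, the output $Y$ of \textsc{Probe} has mean $W_v$, and $\E Y^2\le MV\rho^4$.
\end{lemma}
\begin{proof}
Note that $z_t=0$ wherever $p_t=0$. By Equation~\eqref{e:sampler}, $\E Y=\mathrm{Re}\sum_t\overline{z_t}(P_vz)_t=W_v$, and
\[
\E Y^2\le\sum_{t:\,p_t>0}\frac{|z_t|^2}{p_t}\,\E_t|gz_s|^2\le M\rho^2\cdot V\rho^2.\qedhere
\]
\end{proof}

\begin{theorem}\label{t:locate}
Let $0<\tau\le1$ and $0<\zeta\le1/3$. \textsc{Locate} returns at most $\lceil3/\tau\rceil$ indices and uses $O(DVM\tau^{-3}\log(D/(\tau\zeta)))$ samples, accesses and other operations. Under Equation~\eqref{e:bounded}, with probability at least $1-\zeta$ its output contains every $i$ with $|\wh z_i|^2\ge\tau\rho^2$.
\end{theorem}
\begin{proof}
At most $2KD$ nodes are examined, at $nR$ probes each, which gives the cost. By Lemma~\ref{l:probe} and Chebyshev's inequality, an average is within $\tau\rho^2/3$ of $W_v$ with probability at least $3/4$. By Hoeffding's inequality and a union bound, all medians are this accurate with probability at least $1-\zeta$. Assume they are.

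If $|\wh z_i|^2\ge\tau\rho^2$, every ancestor $v$ of leaf $i$ has $W_v\ge\tau\rho^2$. When examined, it gets an estimate of at least $2\tau\rho^2/3$. Any node with an estimate that large has energy at least $\tau\rho^2/3$. The energies at one depth sum to at most $\rho^2$, so there are at most $K$ such nodes at that depth. By induction on the depth, every ancestor of leaf $i$ is kept, and so is the leaf.
\end{proof}

\section{Algorithm for the general case}\label{s:general}

\subsection{Intuition}

Let $y$ be the current approximation and $r=x-y$. We would like to call \textsc{Locate} on $r$, but $r$ may have tall spikes. We remove them by zeroing $r$ on a set $A$ of small $p$-measure. Suppose a vector supported on such a set can have only a $\gamma$ fraction of its norm in any $k$ coefficients. Then the coefficients that we fail to find have norm about $\gamma\norm r$ at most.

Estimating a known coefficient is easy for any signal, since we may sample where that basis vector is large. After estimating, we keep the $k$ largest terms, as in iterative pursuit algorithms~\cite{NT}. The new error is about $(\Err(x,k)^2+\gamma^2\norm r^2)^{1/2}$, so the errors approach $\Err(x,k)/\sqrt{1-\gamma^2}$.

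\subsection{Formal definitions}

\begin{definition}
Let $Q\ge1$. A distribution $p$ is a \emph{$(k,C,Q)$-detector} for $\Phi$ if every vector $u$ with $p(\supp u)\le1/Q$ satisfies $\norm u\le C\Err(u,k)$.
\end{definition}

By the Pythagorean theorem, an equivalent condition on such $u$ is
\begin{equation}\label{e:detect}
\norm{\Pi_Su}\le\gamma\norm u\quad\text{whenever }|S|\le k,\qquad\text{where }\gamma=\sqrt{1-1/C^2}.
\end{equation}
For the rest of this section, $p$ is a $(k,C,Q)$-detector and $\Phi$ has a search tree of depth $D$ and variance $V$. Algorithm~\ref{a:general} uses the parameters
\[
\eta=\frac{\eps}{12C^2},\qquad T=\lceil4C^2\ln(1/\delta)\rceil,\qquad\zeta=\frac1{12T},\qquad n_0=\lceil Q\ln(1/\zeta)\rceil.
\]
The vectors $r$ and $z$ are never written down. An entry of either costs one sample of $x$ and $O(k)$ accesses.

\begin{algorithm}[ht]
\caption{Sparse transform of a general signal}\label{a:general}
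\begin{algorithmic}
\Procedure{Improve}{$x$, $y$}
\State Let $r=x-y$.
\State Draw $n_0$ points $t$ from $p$, and let $\sigma^2$ be the largest value of $|r_t|^2/p_t$ among them.
\State Let $A=\{t:|r_t|^2>\sigma^2p_t\}$ and $z=r-r_A$.
\State $U\gets\textsc{Locate}(z,\eta^2/k,n_0/\zeta,\zeta)\cup\{i:\wh y_i\ne0\}$
\For{$i\in U$}
\State $c_i\gets\wh y_i+{}$average of $\lceil|U|/(\zeta\eta^2)\rceil$ values $r_t/\phi_i(t)$, with $t$ drawn from $|\phi_i(\cdot)|^2$
\EndFor
\State \Return the sum of the $k$ terms $c_i\phi_i$ with largest $|c_i|$, or of all terms if $|U|<k$
\EndProcedure
\Procedure{SparseTransform}{$x$}
\State $y\gets0$
\For{$T$ rounds}
\State $y\gets\textsc{Improve}(x,y)$
\EndFor
\State \Return $y$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Properties of \textsc{Improve}}

\begin{claim}\label{c:clip}
With probability at least $1-2\zeta$, both $p(A)\le1/Q$ and $\sigma^2\le(n_0/\zeta)\norm r^2$.
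\end{claim}
\begin{proof}
Let $X=|r_t|^2/p_t$ for $t$ drawn from $p$, and let $a\ge0$ be least with $\Pr[X>a]\le1/Q$. Then $\Pr[X\ge a]\ge1/Q$, so $\Pr[\sigma^2<a]\le(1-1/Q)^{n_0}\le\zeta$. If $\sigma^2\ge a$, then $p(A)\le1/Q$. Also $\E\sigma^2\le n_0\E X\le n_0\norm r^2$, and Markov's inequality gives the second bound.
\end{proof}

\begin{claim}\label{c:est}
Let $e=\sum_{i\in U}(c_i-\wh x_i)\phi_i$. With probability at least $1-\zeta$, we have $\norm e\le\eta\norm r$.
\end{claim}
\begin{proof}
The variable $r_t/\phi_i(t)$ has mean $\phi_i^*r=\wh x_i-\wh y_i$ and second absolute moment at most $\norm r^2$. Hence $\E\norm e^2\le\zeta\eta^2\norm r^2$. Apply Markov's inequality.
\end{proof}

\begin{lemma}\label{l:round}
Let $y$ be $k$-sparse. With probability at least $1-4\zeta$, the output $y'$ of \textsc{Improve} satisfies
\[
\norm{x-y'}\le\sqrt{\Err(x,k)^2+\gamma^2\norm r^2}+3\eta\norm r.
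\]
\end{lemma}
\begin{proof}
If $r=0$ then $y'=y$, so suppose $r\ne0$. Under the event of Claim~\ref{c:clip}, the vector $z$ satisfies Equation~\eqref{e:bounded} with $\rho=\norm r$ and $M=n_0/\zeta$. Assume this event and those of Theorem~\ref{t:locate} and Claim~\ref{c:est}.

Let $S$ attain $\Err(x,k)$, and let $S'=S\setminus U$. Each $i\in S'$ has $\wh y_i=0$ and $|\wh z_i|^2<\eta^2\norm r^2/k$. Applying Equation~\eqref{e:detect} to $r_A$ gives
\[
\norm{\Pi_{S'}x}=\norm{\Pi_{S'}r}\le\norm{\Pi_{S'}z}+\norm{\Pi_{S'}r_A}\le(\eta+\gamma)\norm r.
\]
By orthogonality, and then the triangle inequality in the plane,
\[
\norm{x-\Pi_{S\cap U}x}=\sqrt{\Err(x,k)^2+\norm{\Pi_{S'}x}^2}\le\sqrt{\Err(x,k)^2+\gamma^2\norm r^2}+\eta\norm r.
\]
The coefficients of $x+e$ on $U$ are the $c_i$. So $y'$ is closest to $x+e$ among $k$-sparse vectors with indices in $U$, one of which is $\Pi_{S\cap U}x$. Therefore
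\[
\norm{x-y'}\le\norm{x+e-y'}+\norm e\le\norm{x-\Pi_{S\cap U}x}+2\norm e,
\]
and the lemma follows.
\end{proof}

\subsection{Properties of \textsc{SparseTransform}}

\begin{theorem}\label{t:general}
For every $x$, with probability at least $2/3$, \textsc{SparseTransform} returns a $k$-sparse $y$ with
\[
\norm{x-y}\le(1+\eps)C\Err(x,k)+\delta\norm x.
\]
It takes $k^3QDV\,(C\eps^{-1}\log(kD/\delta))^{O(1)}$ samples, and $O(k)$ accesses and other operations per sample.
\end{theorem}
\begin{proof}
With probability at least $1-4\zeta T=2/3$, Lemma~\ref{l:round} holds in every round. Put $E=\Err(x,k)$ and $\nu=1/(2C^2)$, so that $\gamma\le1-\nu$ and $3\eta=\eps\nu/2$. The function $f(\rho)=(E^2+\gamma^2\rho^2)^{1/2}$ is nondecreasing and $\gamma$-Lipschitz on $[0,\infty)$, and $f(CE)=CE$.

We claim that the error after $j$ rounds is at most
\[
B_j=(1+\eps)CE+(1-\nu/2)^j\norm x.
\]
This holds for $j=0$. If it holds for $j$, then, as $B_j\ge CE$, the next error is at most
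\[
f(B_j)+3\eta B_j\le\nu CE+(1-\nu+\eps\nu/2)B_j\le B_{j+1}.
\]
The last step uses $\nu+(1-\nu+\eps\nu/2)(1+\eps)\le1+\eps$ and $1-\nu+\eps\nu/2\le1-\nu/2$, both true for $\eps\le1$. Finally, $(1-\nu/2)^T\le\delta$.

In each round, \textsc{Locate} takes $O(DV(n_0/\zeta)k^3\eta^{-6}\log(kD/(\eta\zeta)))$ samples. Since $|U|=O(k/\eta^2)$, the estimates take $O(k^2\eta^{-6}/\zeta)$ samples. Summing over the $T$ rounds gives the stated cost.
\end{proof}

\section{Lower Bound}\label{s:lower}

We now show that no algorithm can do without a detector. The algorithms in this section may be randomized and adaptive, may run for any length of time, and may output any vector.

\begin{theorem}\label{t:lower}
Suppose an algorithm reads at most $m\ge1$ coordinates and, for every $x$, achieves Equation~\eqref{e:goal} with probability at least $2/3$. Here $\delta=0$ is allowed. Then $\Phi$ has a $(k,C/(1-\delta),4m)$-detector.
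\end{theorem}
\begin{proof}
We may assume that exactly $m$ reads are made. Let $p_t$ be the expected number of reads of coordinate $t$ on the zero signal, divided by $m$.

Let $p(\supp u)\le1/(4m)$, and run the algorithm on $0$ and on $u$ with the same random choices. The run on $0$ reads a coordinate in $\supp u$ with probability at most $1/4$. Each run fails with probability at most $1/3$. So for some random choices both runs succeed and they see the same values.

They then have the same output. This output is $0$, since nothing else satisfies Equation~\eqref{e:goal} for the zero signal. Success on $u$ now reads $\norm u\le C\Err(u,k)+\delta\norm u$.
\end{proof}

That detector is not constructive. At a polynomial loss, one can work with single basis vectors and compute a detector directly.

\begin{claim}\label{c:single}
Suppose $\norm{(\phi_i)_A}^2\le\eps/(2k)$ for all $i$ and all $A$ with $p(A)\le1/Q$. Then $p$ is a $(k,1+\eps,Q)$-detector.
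\end{claim}
\begin{proof}
If $u$ is supported on such an $A$ and $|S|\le k$, the Cauchy--Schwarz inequality gives $\norm{\Pi_Su}^2\le(\eps/2)\norm u^2$. Since $\eps/2\le1-(1+\eps)^{-2}$, Equation~\eqref{e:detect} holds.
\end{proof}

\begin{corollary}\label{c:lp}
Let $\xi=\eps/(6k)$. Suppose that $m$ samples suffice for Equation~\eqref{e:goal} with sparsity $1$, factor $1+\xi$ and $\delta=0$. Then a $(k,1+\eps,4m/\xi)$-detector can be computed by a linear program of polynomial size.
\end{corollary}
\begin{proof}
Minimize $\sum_th_t$ over $h\ge0$, subject to
\[
\sum_t\max\{0,|\phi_i(t)|^2-h_t\}\le2\xi\qquad\text{for all }i.
\]
Let $p$ be the detector from Theorem~\ref{t:lower}; for it, $\gamma^2\le2\xi$. The set $A=\{t:|\phi_i(t)|^2>4mp_t\}$ has $p(A)\le1/(4m)$. Equation~\eqref{e:detect} with $u=(\phi_i)_A$ and $S=\{i\}$ gives $\norm{(\phi_i)_A}^2\le2\xi$. So $h=4mp$ is feasible, and the optimum lies in $(0,4m]$.

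Normalize an optimal $h$ to a distribution $p'$. If $p'(A)\le\xi/(4m)$, then $\norm{(\phi_i)_A}^2\le3\xi$ for every $i$. Apply Claim~\ref{c:single}.
\end{proof}

\section{Efficient Constructions of Search Trees}\label{s:trees}

We bound $\absnorm{\cdot}$ for the projections onto an initial segment of the basis. The first lemma will serve for the columns of a transform, and the second for its rows.

\begin{lemma}\label{l:cd}
Let $\Lambda=\diag(\lambda_1,\dots,\lambda_N)$ have distinct real entries with gap ratio $\kappa$. If $\norm P\le1$ and $\Lambda P-P\Lambda$ has rank at most $2$, then $\absnorm P=O(\log\kappa)$.
\end{lemma}
\begin{proof}
Scale $\Lambda$ so that its smallest gap is $1$. The diagonal of $P$ contributes at most $1$. For each integer $0\le h\le\log_2\kappa$, let $P^{(h)}$ retain the entries $(t,s)$ of $P$ with $2^h\le|\lambda_t-\lambda_s|<2^{h+1}$. It suffices to show that $\absnorm{P^{(h)}}\le8\sqrt2$.

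For each integer $a$, let
\[
I_a=\{t:a2^{h+1}\le\lambda_t<(a+2)2^{h+1}\}.
\]
Every entry of $P^{(h)}$ lies in some block $I_a\times I_a$. Fix $a$, and let $\Lambda'$ and $P'$ be the restrictions of $\Lambda-(a+1)2^{h+1}I$ and of $P$ to this block. Since $\Lambda$ is diagonal, the restriction of $\Lambda P-P\Lambda$ to the block is $\Lambda'P'-P'\Lambda'$. It has rank at most $2$ and norm at most $2\norm{\Lambda'}\le2^{h+2}$. Hence
\[
\sum_{t,s\in I_a}(\lambda_t-\lambda_s)^2|P_{ts}|^2\le2\cdot4^{h+2}.
\]
So the restriction of $P^{(h)}$ to the block has Frobenius norm at most $4\sqrt2$. The blocks with even $a$ are disjoint, and so are those with odd $a$. Thus $|P^{(h)}|$ is bounded entrywise by a sum of two block diagonal matrices, each of norm at most $4\sqrt2$.
\end{proof}

Say that a Hermitian matrix has \emph{cut rank $b$} if, for every $j$, its submatrix with rows $1,\dots,j$ and columns $j+1,\dots,N$ has rank at most $b$. A tridiagonal matrix has cut rank $1$. A matrix of bandwidth $b$ has cut rank $b$, as does the Laplacian of a graph of pathwidth $b$ in a suitable vertex order.

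\begin{lemma}\label{l:res}
Let $H$ be Hermitian with cut rank $b\ge1$, and with distinct eigenvalues of gap ratio $\kappa$. Let $P$ be the projection onto the eigenvectors of the $j$ smallest eigenvalues. Then $\absnorm P=O(\sqrt b\log N\log\kappa)$.
\end{lemma}
\begin{proof}
We may assume $0<j<N$. Scale $H$ so that its smallest eigenvalue gap is $1$, and shift it so that $0$ is midway between eigenvalues $j$ and $j+1$. All eigenvalues now have absolute value in $[1/2,\kappa]$. We have $P=(I-\sgn H)/2$ and
\[
\sgn H=\frac2\pi\int_0^\infty G(y)\,dy,\qquad G(y)=\frac{(H-\mathbf iy)^{-1}+(H+\mathbf iy)^{-1}}2=H(H^2+y^2)^{-1}.
\]
Since $\norm{G(y)}\le\min\{2,\,1/(2y),\,\kappa/y^2\}$, the integral of $\norm{G(y)}$ is $O(\log\kappa)$. It therefore suffices to prove, for $y>0$, that
\begin{equation}\label{e:green}
\absnorm{G(y)}\le\bigl(1+\sqrt{2b}\,\lceil\log_2N\rceil\bigr)\norm{G(y)}.
\end{equation}

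Let $X=H\pm\mathbf iy$ and $Y=X^{-1}$, and split both into $2\times2$ block form at any cut. The block $X_{11}$ is invertible, being a Hermitian matrix plus a nonzero imaginary multiple of the identity. From $X_{11}Y_{12}+X_{12}Y_{22}=0$ we see that $Y_{12}$ has rank at most $b$. So $G=G(y)$ has cut rank $2b$.

Bisect $[N]$ recursively into intervals, for $\lceil\log_2N\rceil$ levels. Consider the entries of $G$ whose row and column are first separated at a given level. They form a direct sum of matrices
\[
\begin{pmatrix}0&Z\\Z^*&0\end{pmatrix},
\]
where each $Z$ is a submatrix of $G$ lying across a cut. Such a $Z$ has rank at most $2b$ and norm at most $\norm G$, so $\absnorm Z\le\norm Z_F\le\sqrt{2b}\norm G$. Summing over the levels and adding the diagonal gives Equation~\eqref{e:green}.
\end{proof}

\begin{theorem}\label{t:trees}
The following systems have search trees with $O(N)$ nodes and depth $\lceil\log_2N\rceil$.
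\begin{enumerate}
\item The columns of an orthogonal polynomial transform whose nodes have gap ratio $\kappa$, with variance $O(\log^2\kappa)$.
\item The eigenvectors of a matrix as in Lemma~\ref{l:res}, with variance $O(b\log^2N\log^2\kappa)$. For $b=1$ this includes the rows of every orthogonal polynomial transform.
\end{enumerate}
The trees can be computed from the basis in polynomial time.
\end{theorem}
\begin{proof}
Order the basis by degree in (1) and by eigenvalue in (2), and bisect it recursively. Each $P_v$ is the difference of two projections onto initial segments. By Claim~\ref{c:samplers}(3), it is enough to bound $\absnorm{\cdot}$ for those.

In (1), such a projection is $P=FP_0F^T$, where $P_0$ keeps the first $j$ coordinates. Then $\Lambda P-P\Lambda=F(JP_0-P_0J)F^T$. As $J$ is tridiagonal, the middle factor has at most two nonzero entries, so Lemma~\ref{l:cd} applies. In (2) use Lemma~\ref{l:res}, with $H=J$ for the rows of a transform.
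\end{proof}

\section{Consequences}\label{s:cons}

\subsection{Arbitrary transforms}

\begin{theorem}\label{t:main}
Let $\Phi$ be the columns or the rows of an orthogonal polynomial transform of size $N$ whose nodes have gap ratio $\kappa$, and let $k\le N$ and $0<\delta\le\eps/4$. Suppose some algorithm achieves Equation~\eqref{e:goal} for every $x$ from $m\ge1$ samples. Then there is a table of $O(N^3)$ words with which Algorithm~\ref{a:general} returns a $k$-sparse vector satisfying Equation~\eqref{e:goal} with factor $(1+\eps)C$, for every $x$, in time
\[
k^4m\,\bigl(C\eps^{-1}\log(\kappa/\delta)\bigr)^{O(1)}.
\]
The same holds for the eigenvectors of a matrix as in Lemma~\ref{l:res}, with an extra factor $b$ in the time.
\end{theorem}
\begin{proof}
Theorem~\ref{t:lower} supplies a $(k,C/(1-\delta),4m)$-detector, and Theorem~\ref{t:trees} supplies a search tree. Apply Theorem~\ref{t:general} with $\eps/2$ in place of $\eps$. Note that $(1+\eps/2)/(1-\delta)\le1+\eps$ and $k\le N\le\kappa+1$.
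\end{proof}

The slow algorithm enters the table only through the $N$ numbers $p_t$. With Corollary~\ref{c:lp} in place of Theorem~\ref{t:lower}, the whole table can be computed in polynomial time.

Bounded signals need no detector, so the next result has no hypothesis on sample complexity.

\begin{theorem}\label{t:product}
Take $d$ orthogonal polynomial transforms of size at most $n$ and gap ratio at most $\kappa$. Let $w$ be the product of their measures, and let $q_i$, for $i=(i_1,\dots,i_d)$, be the products of their orthonormal polynomials. Suppose we can evaluate a function $f$ on the product of the node sets, with $|f|\le1$. Using a table of $O(dn^3)$ words, we can output $O(1/\tau)$ indices that, with probability at least $2/3$, include every $i$ with $|\E_w[fq_i]|^2\ge\tau$. The time is
\[
O\bigl(d^2\tau^{-3}\log n\,\log^2\kappa\,\log(dn/\tau)\bigr).
\]
\end{theorem}
\begin{proof}
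Let $\Phi$ be the tensor product of the column systems. Form a search tree that determines $i_1$ with the first tree of Theorem~\ref{t:trees}, then $i_2$ with the second, and so on. Its depth is $O(d\log n)$, and each of its projections has the form
\[
\phi_{i_1}\phi_{i_1}^*\otimes\dots\otimes\phi_{i_{j-1}}\phi_{i_{j-1}}^*\otimes P_v\otimes I\otimes\dots\otimes I.
\]
By Claim~\ref{c:samplers}, the variance is $O(\log^2\kappa)$, independent of $d$. An access takes $O(d)$ time using the tables of the factors.

The signal $z=\sqrt w\,f$ has $\wh z_i=\E_w[fq_i]$, and it satisfies Equation~\eqref{e:bounded} with $p=w$ and $M=\rho=1$. Apply Theorem~\ref{t:locate}.
\end{proof}

\subsection{Jacobi polynomials}

Fix $\alpha,\beta\ge-1/2$. Let $q_j$ be the orthonormal Jacobi polynomials, and let $\lambda_t$ and $w_t$ be the nodes and weights of the $N$-point Gauss rule. Put $\omega(\lambda)=(1-\lambda)^{\alpha+1/2}(1+\lambda)^{\beta+1/2}$. We use three classical facts, with constants depending only on $\alpha$ and $\beta$.
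\begin{enumerate}
\item[(J1)] $\omega(\lambda)q_j(\lambda)^2=O(1)$, uniformly in $j$ and in $\lambda\in[-1,1]$~\cite{NEM}.
\item[(J2)] $w_t=O(\omega(\lambda_t)/N)$~\cite{Nev}.
\item[(J3)] The angles $\arccos\lambda_t$, together with $0$ and $\pi$, have consecutive gaps $\Theta(1/N)$~\cite{Nev}. Hence $\kappa=O(N^2)$.
\end{enumerate}

\begin{theorem}\label{t:jacobi}
For the columns or the rows of the Jacobi transform, after polynomial-time preprocessing, Equation~\eqref{e:goal} can be achieved with $C=1+\eps$ for every $x$ in time $k^5(\eps^{-1}\log(N/\delta))^{O(1)}$.
\end{theorem}
\begin{proof}
By (J1) and (J2), every entry of the transform has square $O(1/N)$. By Claim~\ref{c:single}, the uniform distribution is a $(k,1+\eps,O(k/\eps))$-detector for both systems. Apply Theorems~\ref{t:trees} and~\ref{t:general}, using (J3), and rescale $\eps$.
\end{proof}

\subsection{Spherical harmonics}

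We use the standard grid for degrees below $L$. Its latitudes are the $L$ Gauss--Legendre nodes $\lambda_t$, with weights $w_t$, and it has $n=2L-1$ equally spaced longitudes. For $|\mu|\le\ell$, let $\overline P_{\ell\mu}$ be the associated Legendre function of degree $\ell$ and order $|\mu|$, normalized in $L^2[-1,1]$. The sampled spherical harmonics are
\[
\phi_{\ell\mu}=u_{\ell\mu}\otimes e_\mu,\qquad u_{\ell\mu}(t)=\sqrt{w_t}\,\overline P_{\ell\mu}(\lambda_t),\qquad e_\mu(h)=n^{-1/2}e^{2\pi\mathbf i\mu h/n},
\]
for $|\mu|\le\ell<L$. They are orthonormal, because the Gauss rule is exact up to degree $2L-1$.

\begin{lemma}\label{l:spheretree}
This system has a search tree of depth $O(\log L)$ and variance $O(\log^2L)$.
\end{lemma}
\begin{proof}
First bisect the range of $\mu$, using the projections $I\otimes\sum_\mu e_\mu e_\mu^*$ with $\mu$ in an interval. The second factor is a Dirichlet kernel. Its absolute row and column sums are $O(\log L)$, and hence so is its norm $\absnorm{\cdot}$.

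Once $\mu$ is fixed, write $u_\ell=u_{\ell\mu}$ and bisect the range of $\ell$, using the projections $(\sum_\ell u_\ell u_\ell^T)\otimes e_\mu e_\mu^*$. The associated Legendre functions satisfy a recurrence
\[
\Lambda u_\ell=c_{\ell+1}u_{\ell+1}+c_\ell u_{\ell-1},\qquad c_{|\mu|}=0.
\]
For $P=\sum_{\ell=|\mu|}^ju_\ell u_\ell^T$, the commutator telescopes:
\[
\Lambda P-P\Lambda=c_{j+1}(u_{j+1}u_j^T-u_ju_{j+1}^T).
\]
Lemma~\ref{l:cd} and (J3) give $\absnorm P=O(\log L)$. Claim~\ref{c:samplers} now provides all the samplers.
\end{proof}

Spherical harmonics are not flat: some concentrate near the equator, and most have peaks on two circles of latitude. We use the following estimate of Casarino, Ciatti and Martini~\cite[Section~3]{CCM}, with its two ranges of $\mu/\ell$ combined. Define $\theta_*\in[0,\pi/2)$ by $\sin\theta_*=|\mu|/(\ell+1/2)$. Uniformly in $\ell$, $\mu$ and $\theta$,
\begin{equation}\label{e:ccm}
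\overline P_{\ell\mu}(\cos\theta)^2=O(X^{-1/2}),\qquad X=\frac{1+|\mu|}{(1+\ell)^2}+|\sin^2\theta-\sin^2\theta_*|.
\end{equation}

\begin{lemma}\label{l:spheredet}
Let $a_t=1/(1+L|\lambda_t|)$, and let $p$ give the grid point $(t,h)$ probability proportional to $a_t$. Then $\norm{(\phi_{\ell\mu})_A}^2=O(\sqrt{p(A)}\log L)$ for all $\ell$, $\mu$ and $A$.
\end{lemma}
\begin{proof}
Fix $t$, and let $\theta=\arccos|\lambda_t|\in[0,\pi/2]$. Put $s=\sin\theta$, $c=\cos\theta$, $\Delta=|\theta-\theta_*|$ and $b_t=1/(1+L\Delta)$. By (J2) and Equation~\eqref{e:ccm}, $u_{\ell\mu}(t)^2=O(s/(L\sqrt X))$. We bound $X$ from below in two ways.

First, concavity of the sine gives $\sin(\theta+\theta_*)\ge\min\{s,c\}\ge sc$. Therefore
\[
X\ge\sin\Delta\,\sin(\theta+\theta_*)\ge\tfrac2\pi\,sc\,\Delta.
\]
Second, $\sin^2\theta_*\le4L(1+|\mu|)/(1+\ell)^2$, so $s^2\le4LX$. Together these give
\[
s^2(1+Lc)(1+L\Delta)=O(Ls^2)+L^2s^2c\Delta=O(L^2X).
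\]
Hence $u_{\ell\mu}(t)^2=O(\sqrt{a_tb_t})$.

By (J3), both $\sum_ta_t$ and $\sum_tb_t$ are $O(\log L)$. The Cauchy--Schwarz inequality now yields
\[
\norm{(\phi_{\ell\mu})_A}^2=O(1)\sum_{(t,h)\in A}\frac{\sqrt{a_tb_t}}n\le O(1)\Bigl(p(A)\sum_ta_t\Bigr)^{1/2}\Bigl(\sum_tb_t\Bigr)^{1/2}=O(\sqrt{p(A)}\log L).\qedhere
\]
\end{proof}

\begin{theorem}\label{t:sphere}
For the spherical harmonics of degree below $L$, after polynomial-time preprocessing, Equation~\eqref{e:goal} can be achieved with $C=1+\eps$ for every signal on the grid in time $k^6(\eps^{-1}\log(L/\delta))^{O(1)}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{l:spheredet} and Claim~\ref{c:single}, $p$ is a $(k,1+\eps,Q)$-detector with $Q=O((k\eps^{-1}\log L)^2)$. Apply Theorem~\ref{t:general} with the tree of Lemma~\ref{l:spheretree}, and rescale $\eps$.
\end{proof}

\section{Open questions}\label{s:open}

\begin{itemize}
\item How far can the factor $k^4$ in Theorem~\ref{t:main} be lowered? Is nearly linear time possible for spherical harmonics?
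\item Can the same running time be combined with $m\log^{O(1)}N$ samples? Our algorithm takes about $k^3m$, and chooses them adaptively.
\item Can the table be removed for the classical families? This would follow from polylogarithmic-time procedures for the accesses of Section~\ref{s:prelim}.
\item Is the dependence on $\log\kappa$ necessary?
\item Which other bases have search trees of small variance? Eigenfunctions of planar domains with no separation of variables are a natural test case.
\end{itemize}

\end{document}
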